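\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Spacetime Measurement, an Area Law for Accuracy,\\ and the Limits of Clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ng and van Dam argued that no distance $l$ can be measured more accurately than $(l\,l_P^2)^{1/3}$. We replace this estimate by a sharp inequality for instruments of any size and design. In local quantum field theory, an instrument prepared within a radius $R$ with mean energy $E$ measures a radar distance with relative error at least $\pi\hbar c/2ER$, up to an explicit correction that vanishes for large $ER$. The constant is optimal. Adding the condition that the instrument exceed its Schwarzschild radius gives the area law $\delta l/l\ge\pi l_P^2/R^2$. For compact instruments this becomes the cube-root law $\delta l^3\ge4\pi l\,l_P^2$. In Wigner's model of the experiment, a larger clock entangled with an internal register beats the cube root and follows the area law. The same inequality limits the running time of clocks, whether simple or composite.
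\end{abstract}

\section{Introduction}

Ever since Salecker and Wigner~\cite{SW}, it has been understood that the quantum nature of a clock limits the survey of spacetime, in a way that depends on the clock's mass and size. Gravity limits the mass in turn. Ng and van Dam~\cite{NvD94,NvD04} combined the two effects and obtained
\begin{equation}
\delta l\gtrsim(l\,l_P^2)^{1/3},\qquad l_P=(\hbar G/c^3)^{1/2},
\label{cube}
\end{equation}
a relation also found by K\'arolyh\'azy~\cite{Kar}. It remains the basis of holographic models of spacetime foam~\cite{SN}.

Its derivation is heuristic and has long been disputed. Wigner's spreading estimate does not apply to bound clocks~\cite{Adler} or to contractive states~\cite{Yuen}. A device of size $R$ leads instead to the estimate $l_P(l/R)^{1/2}$~\cite{AC}, and Baez and Olson~\cite{BO} reached the Planck length with a rod as long as the distance itself. Ng and van Dam~\cite{Comment} replied that so large a device is unsuitable, and remarked that a conclusive proof of their own bound was probably out of reach. Recent work still proceeds within particular models. Mattei and Castro-Ruiz~\cite{MC} treat a composite particle in non-contractive states. Berger~\cite{Berger} studies gravitating clocks and recovers Eq.~(\ref{cube}) for compact ones from center-of-mass spreading.

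Is there a limit that no design can evade? How does it depend on the instrument, and can it be reached? We take up these questions below. In section 2 we prove that, to leading order,
\begin{equation}
\frac{\delta l}{l}\ \ge\ \frac{\pi}{2}\,\frac{\hbar c}{ER}\ \ge\ \frac{\pi l_P^2}{R^2}.
\label{main}
\end{equation}
The first inequality is a theorem of quantum field theory in flat spacetime, and its constant cannot be improved. The second is the Schwarzschild condition, which is the only place where gravity enters, here as in Ref.~\cite{NvD04}. We then deduce Eq.~(\ref{cube}) for all compact instruments and show how larger ones evade it. In section 3 we turn to clocks, computers and black holes.

Our tools have known antecedents. Uncertainty relations for Lorentz transformations appear in Ref.~\cite{BCM}. The factor $\pi$ is that of the corrected Heisenberg limit of G\'orecki et al.~\cite{Gorecki}, which assumes a bounded generator. Our generator, the boost, is unbounded in both directions. We control it by modular theory, which Casini and Longo~\cite{Casini,Longo} used for entropy bounds. To our knowledge, the resulting bound (\ref{main}) is new.

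\section{Quantum Limits on Distance Measurement}

The idea is simple. The generator of boosts is roughly energy times position, so for an instrument of radius $R$ it lies between $-ER$ and $ER$. The instrument's rapidity is then uncertain by about $\hbar c/ER$. A boost rescales every radar distance by a Doppler factor, so the same uncertainty appears in $\delta l/l$. We now turn this into a proof. We set $\hbar=c=1$, so that $G=l_P^2$.

\smallskip
{\bf Gedanken Experiment.}
Consider a Poincar\'e covariant quantum field theory with vacuum $\Omega$ and positive energy. The measurement is made along the $x$ axis. Let $H$, $P$ and $K$ generate time translations, translations along $x$, and boosts along $x$. Formally $K=\int xT^{00}d^3x$. We have $|P|\le H$ and
\begin{equation}
e^{i\theta K}He^{-i\theta K}=H\cosh\theta-P\sinh\theta,\qquad
e^{i\theta K}Pe^{-i\theta K}=P\cosh\theta-H\sinh\theta .
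\label{poincare}
\end{equation}
We assume the Bisognano--Wichmann property, established for Wightman fields in Ref.~\cite{BW}. We use it in the following form. If $A$ belongs to the algebra of Bose and Fermi fields in the wedge $x>|t|$, then
\begin{equation}
\|e^{-\pi K}A\Omega\|=\|A^*\Omega\|.
\label{BW}
\end{equation}
The same holds for the opposite wedge with $K$ replaced by $-K$.

The \emph{instrument} is everything the experimenter brings, apart from the target: clock, light pulses, supports, fuel and memory. We say that it is \emph{localized within $R$} if its state is
\[
\Psi=V\Omega,\qquad V^*V=1,
\]
where $V$ belongs to the algebras of both wedges $x+R>|t|$ and $R-x>|t|$. This is the standard notion of a strictly localized state~\cite{Knight,Longo}. It includes every state created from the vacuum by a unitary operation in a ball of radius $R$ at $t=0$. Mixtures are allowed too, since one may purify them with an inert label. Nothing is assumed about the instrument's later motion. It may expand, radiate or use feedback.

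The \emph{target} is a mirror, prepared independently of the instrument. Its radar distance is the value of $x$ at which it meets the light ray $x=t$. A reference mirror is at rest at $x=l$. The whole experiment with this mirror, including all processing of data, is described by a positive operator valued measure $M(dr)$ for the reading $r$. We place no restriction on $M$.

Now advance the mirror in time by $a$, and boost it by a rapidity $\theta$ about the origin. Its radar distance becomes $le^\theta$. By the principle of relativity we may transform the instrument instead, so the readings are distributed as those of $M$ in the state
\begin{equation}
\Psi_{\theta,a}=e^{iaH}\Psi_\theta,\qquad \Psi_\theta=e^{-i\theta K}\Psi .
\end{equation}
We define the error of the instrument by
\begin{equation}
\delta l^2=\sup_{|\theta|\le\Theta,\ |a|\le a_0}\ \int(r-le^\theta)^2\,
\langle\Psi_{\theta,a},M(dr)\Psi_{\theta,a}\rangle .
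\label{error}
\end{equation}
Some range of targets is needed, since otherwise a device that always prints $l$ would be perfect. The range in Eq.~(\ref{error}) can be very small. It asks only that the instrument also work when the mirror moves slowly or is installed slightly earlier or later. Wigner's timing experiment has this feature, because the echo returns along $t+x=2le^\theta$ whatever the mirror's velocity.

\begin{theorem}\label{thm}
Let the instrument be localized within $R$, with $\langle H\rangle\le E$, and put
\[
\gamma=\left(\frac{2}{\Theta ER}+\frac{2}{a_0E}+\frac{2}{\sqrt{ER}}\right)^{1/4}.
\]
If $\gamma<1/10$, then for every $M$
\begin{equation}
\frac{\delta l}{l}\ \ge\ \frac{\pi}{2ER}\;e^{-3\Theta}\sqrt{1-10\gamma}.
\label{bound}
\end{equation}
\end{theorem}

With $\Theta=(ER)^{-1/2}$ and $a_0=(R/E)^{1/2}$, for example, the last two factors are $1-O((ER)^{-1/8})$. For a kilogram within a meter, $ER\approx3\times10^{42}$. Very light instruments are covered as well, by raising the upper bound $E$.

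\smallskip
{\bf Locality.}
The first half of the proof makes precise the statement that $|K|$ does not exceed $RH$. Put
\[
R_1=Re^{\Theta},\qquad E_1=Ee^{\Theta},\qquad N=R_1E_1 .
\]
The condition $\gamma<1/10$ implies $N\ge ER>10^8$. For $|\theta|\le\Theta$, the state $\Psi_\theta$ is localized within $R_1$, because a boost rescales $t\pm x$ by $e^{\pm\theta}$. By Eq.~(\ref{poincare}) its mean energy is at most $E_1$.

The boosts about the two edges $x=\mp R_1$ have the self-adjoint generators
\[
K_\pm=\pm e^{\pm iR_1P}Ke^{\mp iR_1P},
\]
which formally equal $R_1H\pm K$. Write $\Psi_\theta=V_\theta\Omega$ and apply Eq.~(\ref{BW}) to the two translated wedges. This gives
\begin{equation}
\langle\Psi_\theta,e^{-2\pi K_\pm}\Psi_\theta\rangle=\|V_\theta^*\Omega\|^2\le1 .
\label{tail}
\end{equation}
So negative values of $K_\pm$ are exponentially rare.

Since $H$ and $K$ do not commute, we pass to commuting substitutes. Let $w(\theta)=\Theta^{-1/2}\cos(\pi\theta/2\Theta)$ for $|\theta|\le\Theta$ and $v(a)=a_0^{-1/2}\cos(\pi a/2a_0)$ for $|a|\le a_0$, both zero elsewhere. They have unit $L^2$ norm, with $\|w'\|=\pi/2\Theta$ and $\|v'\|=\pi/2a_0$. Consider the unit vector
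\begin{equation}
\Phi(\theta,a)=w(\theta)\,v(a)\,\Psi_{\theta,a}
\end{equation}
in the space of square integrable vector-valued functions of $(\theta,a)$. The commuting operators $p_\theta=-i\partial_\theta$ and $p_a=-i\partial_a$ will stand in for $-K$ and $H$.

\begin{lemma}\label{lem}
In the state $\Phi$,
\begin{equation}
R_1\langle|p_a|\rangle\le(1+\gamma^4)N,\qquad
{\rm Prob}\bigl(|p_\theta|>R_1|p_a|+2\gamma N\bigr)\le2\gamma^3 .
\label{confine}
\end{equation}
\end{lemma}

\begin{proof}
Put $\Gamma=\|w'\|+R_1\|v'\|+\sqrt{2N}$. From the definition of $\gamma$,
\begin{equation}
\Gamma+1\le\gamma^4N .
\label{Gamma}
\end{equation}
The characteristic function of $p_a$ factorizes:
\[
\langle e^{isp_a}\rangle=\int v(a)v(a+s)\,da\ \int w(\theta)^2\langle\Psi_\theta,e^{isH}\Psi_\theta\rangle\,d\theta .
\]
Hence $p_a$ is distributed as the sum of a nonnegative variable of mean at most $E_1$ and an independent variable of root mean square $\|v'\|$. This proves the first claim.

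For the second, let $Z_\pm=R_1p_a\mp p_\theta$. Its characteristic function is
\[
f(s)=\int v(a)v(a+R_1s)\,da\int w(\theta)w(\theta\mp s)\,
\langle\Psi_\theta,e^{isR_1H}e^{\pm isK}\Psi_\theta\rangle\,d\theta .
\]
We compare it with
\[
f_0(s)=\int w(\theta)^2\langle\Psi_\theta,e^{isK_\pm}\Psi_\theta\rangle\,d\theta,
\]
the characteristic function of a random variable $Y$. By Eq.~(\ref{tail}), $\langle e^{-2\pi Y}\rangle\le1$.

Removing the shifts from $w$ and $v$ changes $f$ by at most $|s|(\|w'\|+R_1\|v'\|)$. Next, Eq.~(\ref{poincare}) gives the exact identity
\[
e^{isR_1H}e^{\pm isK}=e^{iB}e^{isK_\pm},\qquad
B=R_1\bigl[(s-\sinh s)H\pm(\cosh s-1)P\bigr].
\]
For $|s|\le1$ we have $|B|\le R_1s^2H$. Since $|e^{iy}-1|^2\le2|y|$, dropping $e^{iB}$ costs at most
\[
\|(e^{-iB}-1)\Psi_\theta\|\le|s|\sqrt{2N}.
\]
For $|s|>1$ this estimate is trivial, because $\sqrt{2N}>2$. Altogether,
\begin{equation}
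|f(s)-f_0(s)|\le\Gamma|s|\qquad\hbox{for all real }s.
\label{char}
\end{equation}

Let $L=\gamma N$. Let $u(y)$ equal $1$ for $y\le-2L$ and $0$ for $y\ge0$, with $-u'$ the symmetric triangle of height $1/L$ on $[-2L,0]$. Then
\[
-u'(y)=\frac1{2\pi}\int F(s)e^{is(y+L)}ds,\qquad
F(s)=\frac{\sin^2(sL/2)}{(sL/2)^2},\qquad \frac1{2\pi}\int F\,ds=\frac1L .
\]
Integrate this formula from $y$ to $y+y_0$. Average the result over $y=Z_\pm$ and over $y=Y$, and subtract. As $y_0\to\infty$ the oscillating term vanishes by the Riemann--Lebesgue lemma, since $F(f-f_0)/s$ is integrable. With Eq.~(\ref{char}) we obtain
\[
|\langle u(Z_\pm)\rangle-\langle u(Y)\rangle|
\le\frac1{2\pi}\int F(s)\frac{|f(s)-f_0(s)|}{|s|}\,ds\le\frac\Gamma L .
\]
Moreover $u(y)\le\max(-y,0)/L\le e^{-2\pi y}/L$, so $\langle u(Y)\rangle\le1/L$. By Eq.~(\ref{Gamma}),
\[
{\rm Prob}(Z_\pm\le-2L)\le(\Gamma+1)/L\le\gamma^3 .
\]
The event in Eq.~(\ref{confine}) implies this event for one of the two signs.
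\end{proof}

\smallskip
{\bf Quantum Uncertainty.}
The second half of the proof converts the confinement of $p_\theta$ into an error in the reading.

\begin{proof}[Proof of Theorem~\ref{thm}]
Replace $r$ by the nearest point $\tilde r$ of the interval $[le^{-\Theta},le^\Theta]$, and put $\hat\theta=\ln(\tilde r/l)$. For $|\theta|\le\Theta$,
\[
|\hat\theta-\theta|\le e^\Theta|r-le^\theta|/l .
\]
By Naimark's theorem we may enlarge the instrument's Hilbert space so that $\hat\theta$ is a bounded self-adjoint operator. It commutes with $\theta$, $p_\theta$ and $p_a$, whose statistics are unaffected. The operator $D=\theta-\hat\theta$ then satisfies
\begin{equation}
\langle\Phi,D^2\Phi\rangle\le e^{2\Theta}\,\delta l^2/l^2 .
\label{D}
\end{equation}
Also $D=e^{-i\hat\theta p_\theta}\,\theta\,e^{i\hat\theta p_\theta}$, and this unitary commutes with $p_\theta$ and $p_a$. After conjugating by it, $D^2$ acts as $-\partial^2/\partial p_\theta^2$ at each fixed $p_a$.

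Now recall the finite square well. For $W,\kappa>0$,
\begin{equation}
-\frac{d^2}{dp^2}+\frac{1}{\kappa^2}\,{\bf 1}_{|p|>W}\ \ge\ \frac{\pi^2}{(2W+\pi\kappa)^2}.
\label{well}
\end{equation}
Indeed, the ground state energy $k^2$ obeys $\cos kW=k\kappa$ with $0<kW<\pi/2$. On that interval $\cos kW\ge1-2kW/\pi$, which gives Eq.~(\ref{well}).

Apply this at each $p_a$, with $W=R_1|p_a|+2\gamma N$ and $\kappa=2\gamma N/\pi$. Lemma~\ref{lem} gives $\langle2W+\pi\kappa\rangle\le2N(1+4\gamma)$. By Jensen's inequality and the probability bound of the lemma,
\[
\langle D^2\rangle+\frac{\pi^2}{4\gamma^2N^2}\,2\gamma^3\ \ge\ \frac{\pi^2}{4N^2(1+4\gamma)^2}\ \ge\ \frac{\pi^2}{4N^2}(1-8\gamma).
\]
Thus $\langle D^2\rangle\ge(\pi/2N)^2(1-10\gamma)$. Together with Eq.~(\ref{D}) and $N=ERe^{2\Theta}$, this is Eq.~(\ref{bound}).
\end{proof}

Small tails outside the region do no harm. Suppose a state of mean energy at most $E$ is within trace distance $\gamma^3$ of one covered by the theorem. The map $\Psi\mapsto\Phi$ is an isometry, so the probability in Lemma~\ref{lem} rises to at most $3\gamma^3$. Equation~(\ref{bound}) then holds with $11\gamma$ in place of $10\gamma$.

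\smallskip
{\bf Gravity.}
An instrument that is larger than its Schwarzschild radius satisfies
\begin{equation}
E\le R/2l_P^2 .
\label{schw}
\end{equation}
We adopt this as a physical assumption.

\begin{corollary}\label{cor}
Assume Eq.~(\ref{schw}) and $a_0\ge l_P$.

(i) If $\Theta\ge l_P/R$, then as $R/l_P\to\infty$,
\begin{equation}
\frac{\delta l}{l}\ \ge\ \frac{\pi l_P^2}{R^2}\Bigl[1-O\bigl((l_P/R)^{1/4}\bigr)\Bigr].
\label{area}
\end{equation}

(ii) If the instrument is compact, meaning $2R\le\delta l$, and if $\Theta\ge(l_P/l)^{1/3}$, then as $l/l_P\to\infty$,
\begin{equation}
\delta l\ \ge\ (4\pi\,l\,l_P^2)^{1/3}\Bigl[1-O\bigl((l_P/l)^{1/12}\bigr)\Bigr].
\label{cube2}
\end{equation}
\end{corollary}

\begin{proof}
Shrinking the range in Eq.~(\ref{error}) cannot increase $\delta l$. For (i), use Theorem~\ref{thm} with $E=R/2l_P^2$, $\Theta=l_P/R$ and $a_0=l_P$. Then $\gamma^4\le11\,l_P/R$.

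For (ii), define $R_*$ by $(2R_*)^3=4\pi l\,l_P^2$. If $R>R_*$, then $\delta l\ge2R>2R_*$. Otherwise the instrument is also localized within $R_*$ and obeys Eq.~(\ref{schw}) with that radius. Part (i) applies, because $l_P/R_*<(l_P/l)^{1/3}$. Its leading term is $\pi l\,l_P^2/R_*^2=2R_*$.
\end{proof}

The condition $2R\le\delta l$ corresponds to the one that Ng and van Dam impose on their light clock. Under it, their law holds with an explicit constant for every instrument, including those with tethers, feedback, contractive states or entanglement.

\smallskip
{\bf Reaching the Limit.}
We give two examples. The first meets the hypotheses of Theorem~\ref{thm} exactly. The second is a timing experiment of Wigner's kind.

\begin{proposition}
The constant $\pi/2$ in Theorem~\ref{thm} cannot be increased.
\end{proposition}

\begin{proof}
Take a free Majorana field $\psi$ of mass $m$. Choose a real unit spinor $\zeta$ and a smooth real normalized function $\varphi$ supported in the ball of radius $R$. We can make $\|\partial_x\varphi\|$ as close as we like to $\pi/2R$, by smoothing the product of a cosine along the axis and a narrow transverse profile. Normalize the time-zero field so that $V=\psi(\varphi\zeta)$ obeys $V^2=1$. Then $V$ is a self-adjoint unitary, and $\Psi=V\Omega$ is a one-particle state localized within $R$.

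In the Majorana representation $\zeta^T\beta\zeta=0$, so the momentum density of $\Psi$ is
\[
|\hat\varphi({\bf p})|^2\left(1+\frac{\zeta^T(\boldsymbol\alpha\cdot{\bf p})\,\zeta}{\sqrt{m^2+{\bf p}^2}}\right).
\]
The second term is odd and drops out of the average of any even function. Hence we may take $E=(m^2+\|\nabla\varphi\|^2)^{1/2}$.

Let $M$ measure the rapidity $\eta={\rm artanh}(P/H)$ and report $r=le^{-\eta}$. In $\Psi_{\theta,a}$ the distribution of $\eta$ is that in $\Psi$, shifted by $-\theta$. Since $|\sinh\eta|\le|P|/m$, we have $|e^{-\eta}-1|\le|P|/m+P^2/2m^2$. Therefore
\[
\frac{\delta l}{l}\le e^\Theta\left(\frac{\|\partial_x\varphi\|}{m}+\frac{\|\partial_x^2\varphi\|}{2m^2}\right).
\]
Let $m\to\infty$ with $\varphi$ and $a_0$ fixed and $\Theta=(mR)^{-1/2}$. Then $\gamma\to0$, and the upper limit of $ER\,\delta l/l$ is at most $R\|\partial_x\varphi\|$.
\end{proof}

For the second example we use the one-dimensional model of Refs.~\cite{SW,NvD04}: a free nonrelativistic clock of mass $m$, with position $X$ and momentum $P$. A contractive state would focus the clock at one chosen time, but Baez and Olson~\cite{BO} object that this requires knowing the distance beforehand. We avoid the objection by giving the clock an inert internal register, with $[Q,\Pi]=i$. We use the commuting pair $X+Q$ and $P-\Pi$, an idea familiar from back-action evasion~\cite{TC}.

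Prepare the clock and register in the state
\begin{equation}
\phi(X)\,\chi(X+Q),\qquad \phi(X)=b^{-1/2}\cos(\pi X/2b)\quad(|X|\le b),
\label{state}
\end{equation}
where $\phi$ vanishes for $|X|>b$ and $\chi^2$ is a centered Gaussian of standard deviation $\epsilon$. A light pulse starts at $x=\xi$, and the dial starts with offset $\tau_0$. Both are independent of the state (\ref{state}) and have root mean square $\epsilon$. The pulse is part of the initial state, so the clock suffers no recoil before the echo arrives.

For a mirror at radar distance $\ell$, the echo stops the dial in this model at
\begin{equation}
t_d=2\ell+\tau_0-\xi-X-2\ell P/m .
\label{dial}
\end{equation}
Having read $t_d$, measure $Q-t_d\Pi/m$ on the register and report
\begin{equation}
r=\tfrac12\,(t_d-Q+t_d\Pi/m).
\label{reading}
\end{equation}

\begin{proposition}\label{prop}
Put $\delta_0=\pi\ell/2mb$. Whenever $\epsilon\le\min(b,\delta_0)$, the reading (\ref{reading}) has root mean square error at most
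\begin{equation}
\delta_0\left(1+\frac{2b}{m\epsilon^2}\right)+\frac{3\epsilon}{2}.
\label{achieve}
\end{equation}
\end{proposition}

\begin{proof}
Equations~(\ref{dial}) and (\ref{reading}) give
\[
2(r-\ell)=\tau_0-\xi-(X+Q)-\frac{2\ell}{m}(P-\Pi)+\frac1m(t_d-2\ell)\Pi .
\]
Apply this to the state and use the triangle inequality. The first three terms have norm $\epsilon$ each. Since $(P-\Pi)\phi\chi=-i\phi'\chi$, the fourth has norm $2\delta_0$. For the last, use $\|\chi'\|=1/2\epsilon$ and $\|\chi''\|=\sqrt3/4\epsilon^2$. Its norm is at most
\[
\frac1m\left(1+\frac b{2\epsilon}+\frac{\delta_0}{\epsilon}+\frac{\sqrt3}{\pi}\,\frac{b\,\delta_0}{\epsilon^2}\right)\le\frac{4b\,\delta_0}{m\epsilon^2}. \qedhere
\]
\end{proof}

Choose $(b/m)^{1/2}\ll\epsilon\ll b$. Then one and the same instrument measures \emph{every} distance $\ell\gg mb\epsilon$ with relative error at most $\pi/2mb$, to leading order. If the clock's body is small compared with $b$, then $R\simeq b$ and $E\simeq m$, and this is the value in Eq.~(\ref{bound}). For $\ell\ll mb^2$ the error lies far below Wigner's $(\ell/m)^{1/2}$. By power counting, the relativistic terms omitted from Eq.~(\ref{dial}), such as time dilation and the inertia of the dial's energy, are of relative order $b/m\epsilon^2$.

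To compare with the area law, let the body have radius $R/2$, and take $b=R/2$. Let its Schwarzschild radius be a fixed fraction $C<1$ of its radius. Then $m=CR/4l_P^2$, and
\begin{equation}
\frac{\delta_0}{\ell}=\frac4C\,\frac{\pi l_P^2}{R^2}.
\end{equation}
A suitable $\epsilon$ exists whenever $\delta_0$ and $R$ are large compared with $l_P/\sqrt C$. So in this model the area law is attained up to a constant factor throughout the range $l_P\ll\delta l\ll(l\,l_P^2)^{1/3}$, with an instrument of size
\begin{equation}
R\sim l_P\,(l/\delta l)^{1/2}.
\label{size}
\end{equation}
The estimates of Refs.~\cite{AC,BO} call for the much larger size $l\,l_P^2/\delta l^2$. To measure a kilometer to a thousand Planck lengths, for instance, they call for about a millimeter, while Eq.~(\ref{size}) gives about $10^{-17}$~m.

The model omits diffraction and gravitational time dilation, as does the derivation of Eq.~(\ref{cube}) in Ref.~\cite{NvD04}. Such effects can dominate in particular designs~\cite{Berger}. We do not claim that the area law can be reached in a complete theory of gravity.

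\smallskip
{\bf The Holographic Principle.}
Ng and van Dam connect Eq.~(\ref{cube}) with holography by counting cells in the region being measured. Our bound involves the instrument instead. To leading order, and under the assumption (\ref{schw}), it reads
\begin{equation}
\frac{l}{\delta l}\ \le\ \frac{2\pi ER}{\pi^2}\ \le\ \frac1{\pi^2}\,\frac{A}{4l_P^2},\qquad A=4\pi R^2 .
\label{holo}
\end{equation}
Here $2\pi ER$ is Bekenstein's bound~\cite{Bek} on the instrument's entropy, and $A/4l_P^2$ is the holographic bound. Neither was assumed. The quantity they limit is the number of steps that the instrument can resolve, which is a far stronger restriction than a limit on the logarithm of that number. The cube root is what this area law becomes when the instrument is no larger than its own error.

\section{From Distances to Clocks and Black Hole Computers}

The proof used only one property of the target, namely that a boost multiplies the true value by $e^\theta$. Time signals have the same property.

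\smallskip
{\bf Clocks.}
Let a clock be prepared within $R$ of the origin at $t=0$. Its task is to report the time $T$ at which an incoming light front $t+x=T$ crosses $x=0$. Thus it must keep the time of the frame in which it was set, and not merely its own proper time. Suppose it does so with root mean square error at most $\tau$ for all slightly advanced and boosted fronts.

Such a front crosses $x=0$ at the time $(T-a)e^\theta$. Theorem~\ref{thm} therefore applies with $l=T$ and $\delta l\le\tau+a_0e^\Theta$. Take $\Theta=(ER)^{-1/2}$ and $a_0=(T/R)^{1/2}/E$. For $ER\gg1$ and $T\gg R$, both $\gamma$ and $a_0ER/T$ are small. Restoring units and using Eq.~(\ref{schw}), we find to leading order
\begin{equation}
\frac T\tau\ \le\ \frac{2ER}{\pi\hbar c}\ \le\ \frac{R^2}{\pi l_P^2}.
\label{clock}
\end{equation}
For $2R\le c\tau$ this gives $T/\tau^3\le1/4\pi t_P^2$, with $t_P=l_P/c$. That is Ng's relation~\cite{Ng01,NvD04}, now with a constant. Ng's argument is restricted to simple clocks, whereas Eq.~(\ref{clock}) also holds for clocks assembled from any number of smaller ones.

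\smallskip
{\bf Computers.}
Following Ref.~\cite{NvD04}, assign to a serial computer the rate $\nu=1/\tau$ and the number of steps $I=T/\tau$. Equation~(\ref{clock}) becomes
\begin{equation}
I\le\frac{R^2}{\pi l_P^2},\qquad
I\nu^2\le\frac1\pi\left(\frac{R\nu}{c}\right)^2\frac{c^5}{\hbar G}.
\end{equation}
If light can cross the machine within one step, then $I\nu^2\le c^5/4\pi\hbar G$, which is the bound of Refs.~\cite{Ng01,NvD04}. For larger machines the factor $(R\nu/c)^2$ shows how it is modified. Here $I$ counts the steps that remain synchronized with the outside frame. The theorem does not limit computation that is free to drift out of step.

\smallskip
{\bf Black Holes.}
A black hole is outside the scope of a flat-space theorem, so the following is only a consistency check. Put $R=2Gm/c^2$ and $\tau\sim R/c$ in Eq.~(\ref{clock}). Then $T\lesssim G^2m^3/\hbar c^4$, which is the scale of the Hawking lifetime, and $I$ is bounded by the Bekenstein--Hawking entropy divided by $\pi^2$. Ng and van Dam found $I\sim R^2/l_P^2$ for a black hole used as a clock. Equation~(\ref{clock}) shows that this is also the ceiling for the other clocks of the same size, whatever their resolution.

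\section{Summary}

We have proved that locality, Lorentz invariance and quantum mechanics limit the relative accuracy of a radar measurement to $\pi\hbar c/2ER$, and that the constant is optimal. With the Schwarzschild condition, the number of steps an instrument can resolve is bounded by its area in Planck units. The cube-root law of Ng and van Dam follows for every compact instrument. In the model in which that law was first derived, larger instruments beat it and follow the area law.

The limit thus depends on the instrument, and the quantum part of it arises in a spacetime that does not fluctuate at all. It is therefore not by itself evidence for spacetime foam. Whether the area law, with the constant $\pi$, survives when gravity is treated dynamically remains open.

\end{document}
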